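\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Flat degenerations of isotropic flag varieties]
{Flat linear degenerations of symplectic and orthogonal flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flat locus in the universal family of linear degenerations of isotropic flag varieties. The answer is a list of rank inequalities, valid for symmetric and skew-symmetric forms of any rank and for all partial flags. In the skew-symmetric case every flat fiber is a reduced local complete intersection with Du Bois singularities and satisfies the Borel--Weil theorem. Its components are labeled by noncrossing arc diagrams, and the irreducible fibers have rational singularities. A flat linear degeneration of $Sp_{2n}/B$ has at most $\binom{2n-2}{n-1}$ components, and this bound is attained.
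\end{abstract}

\maketitle

\section*{Introduction}
A flag variety can be degenerated by replacing the inclusions $U_i\subset U_{i+1}$ with the conditions $f_iU_i\subset U_{i+1}$, where the $f_i$ are linear maps. The basic example is the PBW degeneration of \cite{F}. In type $A$ the whole family was studied by Cerulli Irelli, Fang, Feigin, Fourier and Reineke \cite{CFFFR1,CFFFR2}. They described the flat locus and the flat irreducible locus by rank inequalities. For complete flags they also labeled the components of the most degenerate flat fiber by noncrossing arc diagrams, which are counted by the Catalan numbers. See \cite{CFR,I} for recent work on flatness for ordinary quiver Grassmannians.

In the presence of a bilinear form only special fibers are understood. The PBW degeneration of $Sp_{2n}/B$ was described in \cite{FFL}, and Bigeni and Feigin \cite{BF} constructed odd symplectic and orthogonal analogues. Boos, Cerulli Irelli, Fang and Fourier \cite{BCFF} introduced the universal family of linear degenerations of $Sp_{2n}/B$ and studied the fibers over its PBW locus. As far as we know, the following questions have remained open.
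\begin{itemize}
\item Which linear degenerations of a symplectic or orthogonal flag variety are flat?
\item What are the irreducible components of the flat symplectic degenerations?
\item Are these degenerations reduced, and when are they normal?
\end{itemize}
We answer all three. The answer to the first one is not obtained by restricting the type $A$ answer: the symplectic flat locus is strictly larger.

Fix integers $0<e_1<\dots<e_n\le N/2$ and complex vector spaces $E_1,\dots,E_n$ of dimension $N$. Let $M=(f_1,\dots,f_{n-1},\beta)$ consist of linear maps $f_i:E_i\to E_{i+1}$ and a symmetric or skew-symmetric form $\beta$ on $E_n$, possibly degenerate. Let $X(M)$ be the scheme of collections of subspaces $U_i\subset E_i$ such that
\begin{itemize}
\item $\dim U_i=e_i$ for $1\le i\le n$,
\item $f_iU_i\subset U_{i+1}$ for $1\le i<n$,
\item $\beta(U_n,U_n)=0$.
\end{itemize}
These schemes form a family over the vector space of all $M$ with a given symmetry of $\beta$. The general fiber is the variety of isotropic flags. Denote by $r_{ij}$ the rank of $E_i\to E_j$, and by $\rho_{ij}$ the rank of the pairing of $E_i$ with $E_j$ induced by $\beta$. Put $\theta=1$ in the skew-symmetric case and $\theta=0$ in the symmetric case.

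\begin{thm}\label{A}
The family is flat over $M$ if and only if
\begin{equation}\label{ineq}
r_{ij}\ge N-(e_j-e_i)-1\quad (i<j),\qquad
\rho_{ij}\ge e_i+e_j-1-\theta\quad (i\le j).
\end{equation}
\end{thm}

\begin{thm}\label{B}
Let $\beta$ be skew-symmetric and let $M$ satisfy \eqref{ineq}.
\begin{enumerate}
\item $X(M)$ is a reduced local complete intersection with Du Bois singularities.
\item Its irreducible components are in bijection with the admissible sets of arcs of Definition~\ref{adm}.
\item The following are equivalent: $X(M)$ is irreducible; it is normal; it has rational singularities; all inequalities \eqref{ineq} with $i<j$ are strict.
\item If all $\lambda_i\ge0$, then $\bigotimes_i(\det U_i^*)^{\lambda_i}$ has no higher cohomology on $X(M)$. For even $N$, its space of sections has the dimension of the simple $Sp_N$-module of highest weight $\sum\lambda_i\omega_{e_i}$.
\end{enumerate}
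\end{thm}

For the family of \cite{BCFF} this takes the following form.

\begin{thm}\label{C}
Let $N=2n$ and $e_i=i$, and let $\beta$ be a symplectic form. Then $X(M)$ is a flat degeneration of $Sp_{2n}/B$ if and only if $N-r_{ij}\le j-i+1$ for all $i<j$. It is flat and irreducible if and only if $N-r_{ij}\le j-i$ for all $i<j$. The largest number of components of a flat fiber is $\binom{2n-2}{n-1}$.
\end{thm}

Our method comes from \cite{BF}. There the cells of a degenerate isotropic flag variety are built by adding one vector at a time. Orthogonality to the earlier vectors is a linear condition. Isotropy of the new vector is automatic in the symplectic case, while in the orthogonal case it defines a quadric that may split in two. We run this procedure for an arbitrary $M$ and record, by integers called defects, how far the linear conditions are from being independent. The same induction controls dimension, components and singularities.

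Section~\ref{S1} introduces the defects, and Section~\ref{S2} describes the effect of choosing one vector. Theorem~\ref{A} is proved in Section~\ref{S3}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{S4}. In Section~\ref{S5} we count the components of a class of orthogonal fibers. Examples are collected in the Appendix.

\section{Isotropic quiver Grassmannians}\label{S1}

\subsection{The universal family}
For the induction we let the dimensions $d_i=\dim E_i$ and the integers $e_i$ be arbitrary, and we regard them as part of $M$. Put $c_i=d_i-e_i$. If some $e_i$ or $c_i$ is negative, then $X(M)$ is empty. Otherwise $X(M)$ is the zero scheme in $\prod\Gr(e_i,E_i)$ of a section of the direct sum of the bundles $\Hom(U_i,E_{i+1}/U_{i+1})$ and of $\Lambda^2U_n^*$ or $S^2U_n^*$. Hence all its components have dimension at least
\[
D=\sum_{i\le n}e_ic_i-\sum_{i<n}e_ic_{i+1}-\frac{e_n(e_n+1-2\theta)}2 .
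\]
If $\dim X(M)\le D$, it is a local complete intersection. The data in the Introduction satisfy
\begin{equation}\label{mono}
0\le e_1<\dots<e_n\le c_n<\dots<c_1 .
\end{equation}

\begin{lem}\label{flat}
Assume \eqref{mono}. Then $X(M)$ is nonempty, and the family is flat over $M$ if and only if $\dim X(M)=D$.
\end{lem}
\begin{proof}
An isotropic $U_n$ exists because $2e_n\le d_n$. The space $f_i^{-1}U_{i+1}$ has codimension at most $c_{i+1}\le c_i$, so $U_{n-1},\dots,U_1$ can be chosen in turn. The total space of the family is a vector bundle over $\prod\Gr(e_i,E_i)$, and its dimension exceeds that of the base by $D$. A morphism of smooth varieties is flat exactly where its fiber has the expected dimension.
\end{proof}

If $e_1=0$, we can delete the vertex $1$ without changing $X(M)$ or $D$. For $n=0$ we let $X(M)$ be a point. All inductions below are on $n+\sum d_i$.

\subsection{Arcs and defects}
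Put $i^*=2n+1-i$. For $i\le n$ let $M_i=E_i$ and $M_{i^*}=E_i^*$. The maps $f_i$, the form $\beta$ and the transposes of the $f_i$ give a chain
\[
M_1\to M_2\to\dots\to M_{2n},
\]
which is self-dual up to sign. The image of a vector $u$ in $M_l$ is denoted by $u_l$, and $u_{2n+1}=0$. We write $r_{il}$ for the rank of $M_i\to M_l$, so that $r_{ij^*}=\rho_{ij}$.

For $U\in X(M)$ let $U_{i^*}$ be the annihilator of $U_i$. Then $U_l$ maps to $U_{l+1}$ for all $l<2n$. Accordingly we set $e_{i^*}=c_i$, $c_{i^*}=e_i$ and $c_{2n+1}=0$.

The symbol $[P]$ equals $1$ if $P$ is true and $0$ otherwise. An \emph{arc} is a pair $(i,l)$ with $i<l\le i^*$. Its \emph{defect} is
\[
\delta(i,l)=e_i+\kappa_l-r_{il},\qquad\text{where }\ \kappa_l=c_l-\theta\,[l>n].
\]
The inequalities \eqref{ineq} say exactly that $\delta\le1$ on all arcs. Deleting the vertex $1$ does not change the defects of the remaining arcs. For $1\le k\le 2n+1$ we also put
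\[
\chi_k(i,l)=[i<k\le l]+[l^*<k\le i^*].
\]
Note that $\chi_1=\chi_{2n+1}=0$.

\section{Choosing one vector}\label{S2}

\subsection{Reduction}
Let $u\in M_k$, and let $m\ge k$ be the first index with $u_m=0$. The \emph{string} $L$ generated by $u$ consists of the lines $L_l=\bC u_l$ for $k\le l<m$, with $L_l=0$ for all other $l$. Its support is $[k,m)$, and $\one_L$ denotes the indicator function of the support.

We call $L$ \emph{isotropic} if $\beta(L_n,L_n)=0$. This is automatic for $\theta=1$, and it is necessary for $u$ to lie in some $U_k$. Let $L_l^\perp\subset M_l$ be the annihilator of $L_{l^*}$. For isotropic $L$ we have $L\subset L^\perp$, and $M'=L^\perp/L$ is again a chain of the above kind. We equip it with
\[
e'_l=e_l-\one_L(l),\qquad c'_l=c_l-\one_L(l^*).
\]
Primes will always refer to $M'$.

\begin{lem}\label{red}
Let $L$ be an isotropic string with support $[k,m)$.
\begin{enumerate}
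\item The map $U\mapsto U'=U/L$ identifies the subscheme $\{u\in U_k\}$ of $X(M)$ with $X(M')$.
\item $D'=D-c_k+c'_m+(1-\theta)\one_L(n)$.
\item $\delta'+\chi_m\le\delta+\chi_k$ on all arcs, with equality if $k=1$.
\item If $k=1$, then $\dim\ker(U_i\to U_l)=\dim\ker(U'_i\to U'_l)+[i<m\le l]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The condition $u\in U_k$ is equivalent to $L_i\subset U_i\subset L_i^\perp$ for all $i\le n$. The remaining conditions on $U$ are those defining $X(M')$.

(2) Consider the symmetric bilinear form
\[
B(x,y)=\sum_{i+j=2n+1}x_iy_j-\sum_{i+j=2n}x_iy_j
\]
on vectors indexed by $1,\dots,2n$. Then $2D=B(e,e)-(1-2\theta)e_n$. Telescoping gives
\[
B(\one_L,e)=c_k-c_m,\qquad B(\one_L,\one_L)=\one_L(k^*)-\one_L(m^*).
\]
If $n\notin[k,m)$, then neither $k^*$ nor $m^*$ lies in $[k,m)$. If $n\in[k,m)$, then exactly one of them does. Thus $B(\one_L,\one_L)=\one_L(n)-2\cdot\one_L(m^*)$. Substituting $e'=e-\one_L$ yields the formula.

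(3) Restricting the source to $L_i^\perp$ and dividing the target by $L_l$ gives
\begin{equation}\label{rk}
r'_{il}\ge r_{il}-\one_L(i^*)-\one_L(l).
\end{equation}
Therefore
\[
\delta'-\delta\le\one_L(l)-\one_L(i)+\one_L(i^*)-\one_L(l^*)=\chi_k-\chi_m .
\]
Let $k=1$. The functional $u_{i^*}$ on $M_i$ is, up to sign, the pullback of the functional $u_{l^*}$ on $M_l$. So $L_i^\perp$ contains the kernel of $M_i\to M_l$. Moreover $u_l$ is the image of $u_i\in L_i^\perp$. Hence \eqref{rk} is an equality.

(4) Apply the snake lemma, noting that $L_i\to L_l$ is surjective.
\end{proof}

If $k=1$ and $e_1>0$, then \eqref{mono} passes to $M'$. Indeed, we subtract $1$ from an initial segment of $e_1,\dots,e_{2n}$.

\subsection{Strata}
For $1\le k\le2n$ define the scheme
\[
K_k(M)=\{(w,U)\in E_1\times X(M):\ w_k\in U_k\}.
\]
Its expected dimension is $\Delta_k=D+d_1-c_k$. The scheme $K_1(M)$ is the total space of the bundle $U_1$ over $X(M)$, and $\Delta_1=D+e_1$. Let $K_1^\circ$ be the part of $K_1(M)$ where $w\ne0$.

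For $k\le m\le2n+1$, let $T_m$ be the set of $w\in E_1$ such that $w_k$ generates an isotropic string with support $[k,m)$. When $k=1$ we only consider $m\ge2$. By Lemma~\ref{red}(1), the fiber of $K_k(M)$ over $w\in T_m$ is $X(M')$. For nonempty $T_m$ define the \emph{excess}
\[
x_m=\dim T_m+D'-\Delta_k .
\]

\begin{lem}\label{exc}
We have $x_{2n+1}=0$. For $m\le2n$ we have
\[
x_m\le\delta(1,m)+\chi_k(1,m)-e_1-[k>1].
\]
If $k=1$ and $m\le 2n$, then $x_m=\delta(1,m)-e_1=\kappa_m-r_{1m}$.
\end{lem}
\begin{proof}
The set $T_{2n+1}$ is open in a quadric if $\theta=0$ and $k\le n$, and it is open in $E_1$ otherwise. So $x_{2n+1}=0$ by Lemma~\ref{red}(2).

Let $m\le2n$. A vector with $w_m=0$ lies in the radical of the form induced on $E_1$, so it is isotropic. Hence $T_m$ is open in $\ker(M_1\to M_m)$, and
\[
x_m=c_m-r_{1m}-[k\le m^*<m]+(1-\theta)[k\le n<m].
\]
The asserted bound equals $c_m-r_{1m}-\theta[m>n]+[m^*<k]$. The two expressions agree if $m\le n$, and also if $m>n$ and $m^*\ge k$. These cases cover $k=1$. In the remaining case the bound exceeds $x_m$ by $(1-\theta)[k>n]\ge0$.
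\end{proof}

\section{The flat locus}\label{S3}
Theorem~\ref{A} follows from Lemma~\ref{flat} and the next two propositions.

\begin{prop}\label{upper}
If $\delta\le1$ on all arcs, then $\dim X(M)\le D$. If $\delta+\chi_k\le1$ on all arcs, then $\dim K_k(M)\le\Delta_k$.
\end{prop}
\begin{proof}
We prove the first claim by induction, and we may assume $e_1>0$. Stratify $K_1^\circ$ by the sets $T_m$. Each reduction $M'$ has $\delta'\le1$ by Lemma~\ref{red}(3), so $\dim X(M')\le D'$. All excesses are at most $0$ by Lemma~\ref{exc}. Hence $\dim X(M)+e_1=\dim K_1^\circ\le D+e_1$.

For $k=1$ the second claim is the first one. For $k>1$ we again have $\delta'\le1$ and $x_m\le0$ on every stratum, and we apply the first claim to each $M'$.
\end{proof}

\begin{prop}\label{lower}
Assume \eqref{mono} and $e_1>0$. If some arc $(i,l)$ has defect at least $2$, then $\dim X(M)>D$.
\end{prop}
\begin{proof}
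We use the strata of $K_1^\circ$. Every $X(M')$ is nonempty by Lemma~\ref{flat}, so it has dimension at least $D'$. Note that $\kappa$ is weakly decreasing.

Suppose first that $r_{1j}<\kappa_j$ for some $j$. Take the least $m$ with $r_{1m}=r_{1j}$. Then $m\ge2$, because $r_{11}=d_1>\kappa_j$. The set $T_m$ is nonempty, and $x_m=\kappa_m-r_{1m}>0$. This proves the claim.

Now suppose that $r_{1j}\ge\kappa_j$ for all $j$, so that $\delta(1,j)\le e_1$. In particular $e_1\ge2$ if $i=1$. It suffices to find a nonempty stratum of excess $0$ for which $\delta'(i,l)=\delta(i,l)$. Induction then gives $\dim X(M')>D'$ on that stratum, after the vertex $1$ is deleted if $e_1'=0$.

If $T_{2n+1}$ is nonempty, it has these properties by Lemmas~\ref{red}(3) and~\ref{exc}. If it is empty, then
\[
e_1-\theta=\kappa_{2n}\le r_{1,2n}\le1-\theta .
\]
So $e_1=1$, $r_{1,2n}=\kappa_{2n}$ and $i>1$. Since $r_{1,2n-1}\ge\kappa_{2n-1}>\kappa_{2n}$, the stratum $T_{2n}$ is nonempty. Its excess is $0$, and $\chi_{2n}(i,l)=0$ because $i>1$.
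\end{proof}

\section{Flat degenerations: symplectic case}\label{S4}
In this section $\theta=1$.

\subsection{Irreducible components}
Assume \eqref{mono}, $e_1>0$ and $\delta\le1$. Then $\kappa$ is strictly decreasing, and $X(M)$ has pure dimension $D$.

\begin{dfn}\label{adm}
An arc $(i,l)$ is \emph{tight} if $l<i^*$ and $\delta(i,l)=1$. A set $\cA$ of tight arcs is \emph{admissible} if its arcs have distinct left ends, and any $(i,m),(j,l)\in\cA$ with $i<j$ satisfy neither $j<m\le l$ nor $j\le m^*<l$.
\end{dfn}

The last condition says that $\chi_m(j,l)=0$. In other words, $(j,l)$ crosses neither $(i,m)$ nor its mirror image $(m^*,i^*)$. The tight arcs correspond to the inequalities \eqref{ineq} with $i<j$ which are equalities.

For $i<l<i^*$ put
\[
\nu_U(i,l)=\dim\ker(U_i\to U_l),\qquad
\nu_\cA(i,l)=|\{(j,m)\in\cA:\ j\le i<m\le l\}| .
\]
The function $\nu_\cA$ determines $\cA$: one recovers the arcs in the order of their left ends.

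\begin{prop}\label{comp}
For each admissible $\cA$ there is exactly one component of $X(M)$ whose general point satisfies $\nu_U=\nu_\cA$. There are no other components.
\end{prop}
\begin{proof}
We argue by induction. By Proposition~\ref{upper}, only the strata of $K_1^\circ$ of excess $0$ can contain a general point of a component. For $m\le2n$ we have $x_m=\delta(1,m)-e_1$, so these strata are the following.

(a) The stratum which is dense in $E_1$. If $r_{1,2n}>0$, this is $T_{2n+1}$, and $T_{2n}$ has negative excess or is empty. If $r_{1,2n}=0$, then $e_1=1$ and $r_{1,2n-1}>0$, and the dense stratum is $T_{2n}$. By Lemma~\ref{red}(3), the tight arcs of $M'$ are those of $M$, except that the vertex $1$ is deleted when $e_1=1$.

(b) When $e_1=1$, one stratum $T_m$ for each tight arc $(1,m)$. It is nonempty because $r_{1,m-1}\ge\kappa_{m-1}>\kappa_m=r_{1m}$. After deleting the vertex $1$, the tight arcs of $M'$ are the tight arcs $(j,l)$ of $M$ with $j>1$ and $\chi_m(j,l)=0$.

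Thus the admissible sets for $M$ correspond bijectively to pairs consisting of such a stratum and an admissible set $\cA'$ for its reduction. Namely, $\cA=\cA'$ in case (a) and $\cA=\cA'\cup\{(1,m)\}$ in case (b). By Lemma~\ref{red}(4), $\nu_U=\nu_\cA$ if and only if $\nu_{U'}=\nu_{\cA'}$.

Consider the locus over $T_m$ where $\nu_{U'}=\nu_{\cA'}$. By induction, each of its fibers has exactly one component of dimension $D'$. Since $T_m$ is irreducible, the locus has exactly one component of dimension $\Delta_1$. All other values of $\nu_{U'}$ give loci of smaller dimension. Finally, $K_1^\circ\to X(M)$ is a locally trivial fibration with irreducible fibers, so it induces a bijection on components.
\end{proof}

\subsection{Singularities}
We use the following facts about complex schemes of finite type. Du Bois schemes are reduced.
\begin{enumerate}
\item[(S1)] The base of a Zariski locally trivial fibration with smooth nonempty fiber is Du Bois (respectively, has rational singularities) if and only if the total space has this property.
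\item[(S2)] If an effective Cartier divisor has one of these two properties, then so does the ambient scheme near the divisor \cite{KS,E}.
\item[(S3)] Let $\pi:\widetilde Z\to Z$ be proper and an isomorphism outside a closed subscheme $\Sigma\subset Z$, and let $\widetilde\Sigma=\pi^{-1}\Sigma$. If $\Sigma$, $\widetilde\Sigma$ and $\widetilde Z$ are Du Bois and $I_\Sigma\to R\pi_*I_{\widetilde\Sigma}$ is a quasi-isomorphism, then $Z$ is Du Bois. This follows from the exact triangle of Du Bois complexes attached to $\pi$ \cite{DB}.
\item[(S4)] If $X$ is projective, Cohen--Macaulay, equidimensional and Du Bois, and $A$ is an ample line bundle, then $H^i(X,A^{-1})=0$ for $i<\dim X$; see \cite[\S6]{KSS}.
\end{enumerate}

\begin{prop}\label{sing}
Let the dimensions in $M$ be arbitrary, and let $1\le k\le2n$.
\begin{enumerate}
\item If $\delta+\chi_k\le1$ on all arcs, then $X(M)$ and $K_k(M)$ are Du Bois.
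\item If $\delta+\chi_k\le[l=i^*]$ on all arcs $(i,l)$, then they have rational singularities.
\end{enumerate}
\end{prop}
\begin{proof}
We prove both statements by one induction, and call a scheme \emph{good} if it has the property in question. By Proposition~\ref{upper}, $X(M)$ and $K_k(M)$ are local complete intersections of dimensions $D$ and $\Delta_k$, or are empty.

\emph{Step 1: $K_k(M)$ is good at every point $(v,U^0)$ with $v_k\ne0$.}
Let $L$ be the string generated by $v_k$, with support $[k,m)$. Define
\[
\cP=\{(s,x,U)\in\bA^1\times E_1\times X(M):\ v_k+sx_k\in U_k,\ x_m\in U_m\}.
\]
The last condition is omitted if $m=2n+1$. Put $w=v+sx$. Since $w_m=sx_m$, the last condition follows from the previous one when $s$ is invertible. So the part of $\cP$ with $s\ne0$ is isomorphic to $\bC^*\times K_k(M)$.

By Lemma~\ref{red}(1), the fiber $\cP_0$ over $s=0$ is $E_1\times X(M')$ if $m=2n+1$. If $m\le2n$, then $E_1'=E_1/L_1$ and $\cP_0\simeq L_1\times K_m(M')$. By Lemma~\ref{red}(3), $M'$ satisfies our hypothesis with $m$ in place of $k$. Hence $\cP_0$ is good by induction, and it has dimension $d_1+D'-c'_m$.

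We claim that $s$ is a nonzerodivisor on $\cP$ near $(0,0,U^0)$. Near this point $w_l\ne0$ for $k\le l<m$. Let $L^w_l=\bC w_l$ for these $l$, and let $L^w_l=0$ otherwise. Let $G$ be the space of all $(s,x,U_1,\dots,U_n)$ such that
\[
L^w_i\subset U_i\subset(L^w)_i^\perp\qquad(i\le n).
\]
It is smooth of dimension $1+d_1+\sum_{i\le n}e_i'c_i'$, and it contains $\cP$ near our point. We count the equations of $\cP$ in $G$.

If $m\le2n$, then $v$ lies in the radical of the form on $E_1$, so $\beta(x_n,w_n)=0$. Thus $x_m\in(L^w)_m^\perp$, and the condition $x_m\in U_m$ consists of $c'_m$ equations. Once these are imposed, $L^w_l$ maps into $U_{l+1}$ for every $l$. Consequently, for $i<n$, the map $U_i\to E_{i+1}/U_{i+1}$ kills $L_i^w$ and takes values in $(L^w)^\perp_{i+1}/U_{i+1}$. Likewise $\beta|_{U_n}$ descends to $U_n/L_n^w$. So the remaining conditions consist of
\[
\sum_{i<n}e_i'c_{i+1}'+\binom{e_n'}2=\sum_{i\le n}e_i'c_i'-D'
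\]
equations. The total number of equations is therefore $\dim G-1-\dim\cP_0$. Together with $s$ they form a regular sequence, which proves the claim.

By (S2), $\cP$ is good near $(0,0,U^0)$. It is then good at $(s,0,U^0)$ for some $s\ne0$. By (S1), $K_k(M)$ is good at $(v,U^0)$.

\emph{Step 2: $X(M)$ is good.}
The hypothesis for $k$ implies the hypothesis for $k=1$. If $e_1=0$, delete the vertex $1$ and use induction. Otherwise apply Step 1 to $K_1^\circ$ and use (S1). This also settles $K_1(M)$.

\emph{Step 3: $K_k(M)$ is good for $k>1$.}
Write $X=X(M)$. If $c_k=0$, then $K_k(M)=E_1\times X$, so assume $c_k>0$. Let $F$ be the image of $E_1$ in $M_k$, and let $r=r_{1k}$ be its dimension. Then $K_k(M)$ is the product of a vector space with
\[
Z=\{(y,U)\in F\times X:\ y\in U_k\}.
\]
Lemma~\ref{exc} for $m=k$ gives
\[
c_k-r\le\delta(1,k)+\chi_k(1,k)-e_1-1 .
\]
Hence $r\ge c_k$ in case (1). In case (2) we get $r>c_k$; for $k=2n$ this uses $e_1=c_{2n}>0$.

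The scheme $Z$ has codimension $c_k$ in the Cohen--Macaulay scheme $F\times X$. So $\cO_Z$ is resolved by the Koszul complex of the bundle $Q=M_k/U_k$. Let $p:\bP Z\to X$ be the projectivization of $Z$. It is good by Step 1 and (S1). The sheaf $\cO_{\bP Z}(j)$ is resolved on $\bP F\times X$ by the bundles $\Lambda^tQ^*\otimes\cO(j-t)$, $0\le t\le c_k$. As in Kempf's method \cite{K}, we push this resolution forward. If $j-c_k>-r$, no term has higher cohomology along $\bP F$, and we obtain the degree $j$ part of the Koszul complex of $Z$. Thus
\begin{equation}\label{push}
Rp_*\cO_{\bP Z}(j)=(\cO_Z)_j\qquad\text{for } j>c_k-r .
\end{equation}

Let $\widetilde Z$ be the total space of $\cO_{\bP Z}(-1)$. It is good, and $\pi:\widetilde Z\to Z$ is an isomorphism outside $\Sigma=0\times X$. In case (1), \eqref{push} holds for all $j\ge1$. This says that $I_\Sigma=R\pi_*I_{\widetilde\Sigma}$, so $Z$ is Du Bois by (S3). In case (2), \eqref{push} holds for all $j\ge0$, so $R\pi_*\cO_{\widetilde Z}=\cO_Z$. Moreover $\pi$ is birational, because $\dim\Sigma<\dim Z$. Hence $Z$ has rational singularities.
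\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Parts (1) and (2) follow from Propositions~\ref{upper}, \ref{sing}(1) and~\ref{comp}.

(3) The empty set and every single tight arc are admissible. So $X(M)$ is irreducible if and only if there are no tight arcs. In that case it has rational singularities by Proposition~\ref{sing}(2), and hence is normal. The general fiber of the family has no tight arcs, so it is irreducible. By Zariski's connectedness theorem all fibers are connected. Therefore a normal fiber is irreducible.

(4) Put $e_0=0$. By adjunction, the anticanonical bundle of $X(M)$ is
\[
(\det U_n^*)^{N-e_n-e_{n-1}+1}\otimes\bigotimes_{i<n}(\det U_i^*)^{e_{i+1}-e_{i-1}},
\]
which is ample. Now (S4) and Serre duality give the vanishing. The flat locus is open in a vector space, so it is connected and the Euler characteristic is constant on it. It remains to apply the Borel--Weil theorem to a general fiber.
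\end{proof}

\subsection{Complete flags}
\begin{proof}[Proof of Theorem~\ref{C}]
All symplectic forms on $E_n$ are conjugate, so fixing $\beta$ does not affect flatness. Since $\beta$ is nondegenerate, we have
\[
\rho_{ij}\ge r_{in}+r_{jn}-2n,\qquad\text{where } r_{nn}=2n .
\]
If $N-r_{ij}\le j-i+1$ for all $i<j$, this gives $\rho_{ij}\ge i+j-2$. If $N-r_{ij}\le j-i$ for all $i<j$, it gives $\rho_{ij}\ge i+j$. So the first two claims follow from Theorems~\ref{A} and~\ref{B}.

In a flat fiber $\rho_{in}=r_{in}\ge n+i-1$, so no arc $(i,n^*)$ is tight. The possible tight arcs are therefore the \emph{short} arcs $(i,j)$ with $i<j\le n$ and the \emph{long} arcs $(i,j^*)$ with $i<j<n$. They can all be tight at once. To see this, identify each $E_i$ with the span of $b_1,\dots,b_{2n}$, and let $\beta$ pair $b_s$ with $b_{2n+1-s}$. Let $f_i$ be the coordinate projection killing $b_i$ and $b_{i+1}$. Then $r_{ij}=2n-(j-i)-1$ for $i<j$, and $\rho_{ij}=i+j-2$ for $i\le j<n$.

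We count the admissible sets for this $M$. By Definition~\ref{adm}, the long arcs $(i_1,j_1^*),\dots,(i_t,j_t^*)$ of such a set satisfy
\[
i_1<j_1<i_2<\dots<i_t<j_t<n .
\]
Cutting $\{1,\dots,n\}$ after each $i_s$ and each $j_s$ produces $2t+1$ nonempty blocks. The remaining conditions say that each short arc stays in one block, and that the short arcs in a block form the arc diagram of a noncrossing partition. A block of size $p$ thus contributes the Catalan number $C_p$. The series $y=\sum_{p\ge1}C_pz^p$ satisfies $y=z(1+y)^2$. So the generating function of the admissible sets is
\[
\frac y{1-y^2}=z\,\frac{1+y}{1-y}=\frac z{\sqrt{1-4z}}=\sum_{n\ge1}\binom{2n-2}{n-1}z^n .\qedhere
\]
\end{proof}

\section{Flat degenerations: orthogonal case}\label{S5}
Now let $\theta=0$. The flat locus is given by Theorem~\ref{A}, but the quadric that appears at each step creates additional components. The next statement extends the count of components in \cite{BF} from one fiber to an open part of the family.

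\begin{prop}\label{orth}
Assume that $r_{ij}\ge N-(e_j-e_i)$ for $i<j$ and $\rho_{ij}\ge e_i+e_j$ for $i\le j$. Let $J=\{i:\rho_{ii}=2e_i\}$. Then $X(M)$ has exactly $2^{|J|}$ irreducible components.
\end{prop}
\begin{proof}
The assumption says that $\delta\le0$, and $J=\{i:\delta(i,i^*)=0\}$. We work with all data satisfying \eqref{mono}, $e_1>0$ and $\delta\le0$.

Let $X^\circ\subset X(M)$ be the open set where every $U_i$ meets the radical of $E_i$ trivially. For $U\in X^\circ$ and $i\in J$, the image of $U_i$ in $E_i/\mathrm{rad}\,E_i$ is a maximal isotropic subspace. It belongs to one of two families. This defines a locally constant sign vector on $X^\circ$, indexed by $J$. We show by induction that $X^\circ$ is dense and that each sign vector occurs on exactly one component.

In $K_1^\circ$ all strata except $T_{2n+1}$ have negative excess. The stratum $T_{2n+1}$ is nonempty because $\rho_{11}\ge2$, and reduction along it preserves all defects. By Lemma~\ref{red}(4), $U\in X^\circ$ if and only if $U'\in X(M')^\circ$. For $i\in J$ with $e_i\ge2$, passing to $w_i^\perp/\bC w_i$ matches the two families for $M$ with the two families for $M'$.

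If $e_1=1$ and $1\in J$, then $T_{2n+1}$ has two components, one for each sign at the vertex $1$. Otherwise $\rho_{11}\ge3$ and $T_{2n+1}$ is irreducible. In both cases, the locus with a given sign vector lies over an irreducible base, and each of its fibers has exactly one component of dimension $D'$. We conclude as in Proposition~\ref{comp}.
\end{proof}

\begin{rem}
Theorem~\ref{B}(1) fails for symmetric forms. For $n=e_1=1$ and a form of rank one, $X(M)$ is a double hyperplane, and it lies over the flat locus. We do not determine the reduced or the normal fibers in the orthogonal case.
\end{rem}

\appendix
\section{Examples}

\subsection{The group $Sp_4$}
Here there is a single map $f:E_1\to E_2$. If $f$ has rank $4$, we get $Sp_4/B$. If it has rank $3$, we get the degenerate flag variety of \cite{FFL}. If it has rank $2$, we get a flat fiber with two components. Smaller ranks lie outside the flat locus.

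Let the image of $f$ be a Lagrangian plane. The ambient type $A$ degeneration is attached to the chain $E_1\to E_2\to E_1^*$, whose composition is zero. The line and the hyperplane of a flag can then be chosen independently, and the plane still moves in a pencil. So this degeneration has dimension at least $7$, whereas $\dim SL_4/B=6$. Thus $M$ lies in the symplectic flat locus but not in the type $A$ flat locus.

\subsection{The most degenerate flat fibers}
For $n=1,\dots,6$, the largest number of components of a flat linear degeneration of $Sp_{2n}/B$ is
\[
1,\ 2,\ 6,\ 20,\ 70,\ 252.
\]
For $n=3$ the admissible sets are
\[
\emptyset,\quad\{(1,2)\},\quad\{(1,3)\},\quad\{(2,3)\},\quad\{(1,2),(2,3)\},\quad\{(1,2^*)\}.
\]

\subsection{The varieties of Bigeni and Feigin}
The varieties $SpF^a_N$ and $SOF^a_N$ of \cite{BF} correspond to $n=\lfloor N/2\rfloor$, $e_i=i$, $r_{ij}=N-(j-i)$ and $\rho_{ij}=i+j$. By Theorem~\ref{A}, all of these points lie in the flat locus. By Theorem~\ref{B}, the odd symplectic variety $SpF^a_{2n+1}$ is normal with rational singularities. For $SOF^a_N$ we have $J=\{1,\dots,n\}$, which accounts for its $2^n$ components.

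\end{document}
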